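\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\Par}{\mathcal P}
\newcommand{\CKN}{\mathsf C_{\rm CKN}}
\newcommand{\WLH}{\mathsf C_{\rm WLH}}

\begin{document}
\title{The symmetry threshold in some interpolation inequalities:\\ a proof by spherical averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dolbeault, Esteban, Tarantello and Tertikas proved that a continuous surface separates symmetry from symmetry breaking in the Caffarelli--Kohn--Nirenberg interpolation inequalities. We give an elementary proof, which uses no existence theory, no Euler--Lagrange equation and no compactness argument. The threshold is given by a variational formula. Its positivity and its continuity are both obtained by splitting a function into its spherical average and a remainder. The corresponding result for the weighted logarithmic Hardy inequalities follows, as does the occurrence of symmetry breaking before the radial extremals become unstable.
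\end{abstract}

\section{Introduction and main results}

Let $d\ge2$, $a_c:=(d-2)/2$, and let $2^*:=2d/(d-2)$ if $d\ge3$, $2^*:=\infty$ if $d=2$. Define
\[
\vartheta(p,d):=d\,\frac{p-2}{2p}\,,\qquad \Par:=\big\{(\theta,p)\,:\,2<p<2^*,\ \vartheta(p,d)\le\theta\le1\big\}\,.
\]
For $(\theta,p)\in\Par$ and $a<a_c$, put $b:=a-a_c+d/p$ and $\Lambda:=(a_c-a)^2$. The inequality of Caffarelli, Kohn and Nirenberg \cite{CKN} reads
\begin{equation}\label{CKN}
\Big(\int_{\R^d}\frac{|U|^p}{|x|^{bp}}\,dx\Big)^{2/p}\le\CKN(\theta,p,\Lambda)\Big(\int_{\R^d}\frac{|\nabla U|^2}{|x|^{2a}}\,dx\Big)^{\theta}\Big(\int_{\R^d}\frac{|U|^2}{|x|^{2(a+1)}}\,dx\Big)^{1-\theta}.
\end{equation}
Here $U$ is real valued and lies in the completion of $C_c^\infty(\R^d\setminus\{0\})$ for the norm defined by the two integrals on the right. We denote by $\CKN$ the best constant and by $\CKN^*$ the best constant for radial functions. An \emph{extremal} is a function $U\ne0$ which gives equality in \eqref{CKN}.

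It is convenient to introduce
\[
m=m(\theta,p):=\frac{2p\,\theta}{p-2}-1\ \ge\ d-1\,,\qquad\underline a(\theta,p):=a_c-\frac{2\sqrt{(d-1)\,m}}{p+2}\,.
\]
The radial extremals are linearly unstable if $a<\underline a(\theta,p)$: see Felli and Schneider \cite{FS} for $\theta=1$ and \cite{DDFT} for $\theta<1$. Our purpose is to give a short proof of the following result, which is due to Dolbeault, Esteban, Tarantello and Tertikas \cite[Theorem 3]{DETT}, except for the form of the upper bound in (iii).

\begin{theorem}\label{T1}
Let $d\ge2$. There is a continuous function $a^*:\Par\to(-\infty,a_c)$ such that $\CKN(\theta,p,\Lambda)=\CKN^*(\theta,p,\Lambda)$ if and only if $a\ge a^*(\theta,p)$. Moreover:
\begin{itemize}
\item[(i)] If $a^*(\theta,p)<a<a_c$, then \eqref{CKN} has extremals and all of them are radial.
\item[(ii)] If $a<a^*(\theta,p)$, then no extremal of \eqref{CKN} is radial.
\item[(iii)] For each $q\in(2,2^*)$ there is $c=c(d,q)>0$ such that, for all $(\theta,p)\in\Par$ with $p\le q$,
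\[
\underline a(\theta,p)\le a^*(\theta,p)\le a_c-\sqrt{c\,m(\theta,p)}\,.
\]
In particular $\lim_{p\to2_+}a^*(\theta,p)=-\infty$ for every $\theta\in(0,1]$.
\end{itemize}
\end{theorem}

The critical case $\theta=\vartheta(p,d)$ is included. In \cite{DETT} the upper bound is written as $a^*\le\bar a<a_c$, where $\bar a$ is a curve, found by symmetrization for $d\ge3$, such that $\CKN=\CKN^*$ for $a\in[\bar a,a_c)$. By the first assertion of Theorem~\ref{T1}, $a^*\le\bar a$ holds for every curve with this property, and (iii) provides one for all $d\ge2$.

\medskip
The weighted logarithmic Hardy inequality of \cite{DDFT} states that, for $\gamma\ge d/4$ and for $U$ normalized by $\int_{\R^d}|x|^{-2(a+1)}|U|^2\,dx=1$,
\begin{equation}\label{WLH}
\int_{\R^d}\frac{|U|^2}{|x|^{2(a+1)}}\log\big(|x|^{2(a_c-a)}|U|^2\big)\,dx\le2\gamma\log\Big[\WLH(\gamma,\Lambda)\int_{\R^d}\frac{|\nabla U|^2}{|x|^{2a}}\,dx\Big].
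\end{equation}
The case $d=2$, $\gamma=1/2$ is usually excluded, but \eqref{GN} below shows that $\WLH$ is finite there too. Let $\tilde a(\gamma):=a_c-\frac12\sqrt{(d-1)(4\gamma-1)}$. The next statement contains \cite[Theorem 4]{DETT}.

\begin{theorem}\label{T2}
Let $d\ge2$. There is a continuous function $a^{**}:[d/4,\infty)\to(-\infty,a_c)$, with $a^{**}\ge\tilde a$, such that \eqref{WLH} has a radial extremal if and only if $a\ge a^{**}(\gamma)$. If $a>a^{**}(\gamma)$, all extremals are radial.
\end{theorem}

Finally, the thresholds can differ from those given by linearization.

\begin{theorem}\label{T3}
Let $d\ge2$. There is $\eta>0$ such that $a^*(\theta,p)>\underline a(\theta,p)$ whenever $p<2+\eta$ and $m(\theta,p)<d-1+\eta$, and $a^{**}(\gamma)>\tilde a(\gamma)$ whenever $4\gamma<d+\eta$.
\end{theorem}

Since $a^*$ and $a^{**}$ are continuous, this gives \cite[Theorem 5]{DETT} and the last assertion of \cite[Theorem 6]{DETT}. See Remark~\ref{RSB} for the other assertion of that theorem.

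\medskip
Let us compare with earlier work. The proof in \cite{DETT} extends the one of \cite{DELT}, where $\theta=1$. It rests on the existence theory of \cite{CW,DE}, on a priori estimates and elliptic regularity in the two regimes $a\to a_c$ and $p\to2$, and on the convergence of sequences of extremals. Explicit regions of symmetry were later obtained from rigidity theorems in \cite{DEL12} for $\theta=1$, and in \cite{DEFT} for $\theta<1$ (with $p<6$ if $d=2$). The identity $a^*(1,p)=\underline a(1,p)$ was proved in \cite{DEL16}, and has been extended to $L^r$ norms of the gradient in \cite{FLZ}. These later results are much more precise than (iii), but they do not give the continuity of $a^*$ for $\theta<1$. For that, we know of no proof other than the one in \cite{DETT}.

We use two classical inequalities, recalled in Section~\ref{S21}, and the Poincar\'e inequality on the sphere. The dilations of Section~\ref{S22} are borrowed from \cite{DELT,DETT}. Inequality \eqref{Rio} is due to Rio \cite{Rio}; see also \cite{RX}. Its version for ordinary averages is a standard tool for making Sobolev inequalities tight \cite[Section 6.2]{BGL}, and Proposition~\ref{P2} is in the same spirit. The step that we believe to be new is Proposition~\ref{P3}. A function that beats the radial constant by an arbitrarily small amount is turned into one that beats it by a definite amount, for a slightly larger $\Lambda$, by amplifying its non-radial part. This replaces compactness.

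\medskip
Section~\ref{S2} contains the formula for the threshold and the estimates on spherical averages. Theorem~\ref{T1} is proved in Section~\ref{S3}. Theorems~\ref{T2} and~\ref{T3} are deduced in Sections~\ref{S4} and~\ref{S5}.

\section{Preliminaries}\label{S2}

\subsection{The inequality on the cylinder}\label{S21}

As in \cite{CW}, write $U(x)=|x|^{a-a_c}\,w(s,\omega)$ with $s=-\log|x|$ and $\omega=x/|x|$. Then $w$ ranges over $H^1(\Cyl)$, where $\Cyl:=\R\times\Sp^{d-1}$. We use the measure $ds\,d\omega$, where $d\omega$ is the uniform \emph{probability} measure. This multiplies $\CKN$ and $\CKN^*$ by a common factor, which we ignore. With
\[
A[w]:=\|\partial_sw\|_2^2\,,\qquad B[w]:=\|\nabla_\omega w\|_2^2\,,\qquad M[w]:=\|w\|_2^2\,,
\]
inequality \eqref{CKN} becomes the Gagliardo--Nirenberg inequality
\begin{equation}\label{cyl}
\|w\|_p^2\le\CKN(\theta,p,\Lambda)\,(A+B+\Lambda M)^\theta\,M^{1-\theta}\qquad\forall\,w\in H^1(\Cyl)\,.
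\end{equation}
Its validity with some finite constant is the first result that we take for granted. We call $w$ \emph{radial} if it depends only on $s$, that is, if $B[w]=0$.

Set $\sigma:=\frac12-\frac1p$, so that $\vartheta(p,d)=d\sigma$ and $\theta-\sigma=m\sigma$. If $w\ne0$, then $A>0$, and we let
\[
\xi[w]:=\frac BM\,,\qquad R_p[w]:=\frac MA\Big(\frac{\|w\|_p^2}M\Big)^{1/\sigma}=\frac MA\Big(\int_\Cyl\rho^{\,r}\rho\Big)^{2/r},\qquad\rho:=\frac{w^2}M\,,\quad r:=\frac{p-2}2\,.
\]
Both quantities are unchanged if $w$ is multiplied by a constant or dilated in $s$. Since $\rho$ is a probability density, $R_p[w]$ is nondecreasing in $p$. It is continuous on $[2,2^*)$ if we set $R_2[w]:=\frac MA\exp\big(2\int_\Cyl\rho\log\rho\big)$.

The second result that we take for granted is the sharp one-dimensional inequality of Sz.-Nagy~\cite{Nagy}: for $p>2$ and every radial $u\ne0$,
\begin{equation}\label{Nagy}
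R_p[u]\le g(p):=R_p[u_*]\,,\qquad\text{where}\quad u_*(s):=(\cosh s)^{-k}\,,\quad k:=\frac2{p-2}\,.
\end{equation}
Integrating the identities $-u_*''u_*+k^2u_*^2=k(k+1)\,u_*^p$ and $(u_*')^2=k^2(u_*^2-u_*^p)$, and using $\sigma=1/(2k+2)$, we get
\begin{equation}\label{Z}
A[u_*]=\sigma Z\,,\qquad k^2M[u_*]=(1-\sigma)\,Z\,,\qquad Z:=k(k+1)\,\|u_*\|_p^p\,.
\end{equation}
As $M[u_*]=\sqrt\pi\,\Gamma(k)/\Gamma(k+\frac12)$, it follows that
\[
g(p)=\Big(\frac{2k}{2k+1}\Big)^{2k}\,\frac{(2k+1)\,\Gamma(k+\frac12)^2}{\pi\,k^2\,\Gamma(k)^2}\,.
\]
Hence $g$ extends to a positive continuous function on $[2,\infty)$, with $g(2)=2/(\pi e)$.

\subsection{A formula for the threshold}\label{S22}

For $(\theta,p)\in\Par$ and $\Lambda>0$, let $H_\Lambda[w]:=g(p)^\sigma A^\sigma\,(M+B/\Lambda)^{\theta-\sigma}M^{1-\theta}$ and
\[
J_\Lambda[w]:=\frac{\|w\|_p^2}{H_\Lambda[w]}=\Big(\frac{R_p[w]}{g(p)\,(1+\xi[w]/\Lambda)^m}\Big)^\sigma,\qquad K(\theta,p,\Lambda):=\sup_{w\ne0}J_\Lambda[w]\,.
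\]
By \eqref{Nagy}, $\|u\|_p^2\le H_\Lambda[u]$ for radial $u$, with equality for $u_*$. In particular $K\ge1$.

\begin{lemma}\label{L1}
We have $K=\CKN/\CKN^*$. Every extremal $w$ of \eqref{cyl} satisfies $J_\Lambda[w]=K$. If $K=1$, then a dilate of $u_*$ is an extremal.
\end{lemma}

\begin{proof}
The quotient associated with \eqref{cyl}, evaluated at $w(\sqrt t\,s,\omega)$, is equal to
\[
\frac{t^\sigma\,\|w\|_p^2}{(tA+B+\Lambda M)^\theta\,M^{1-\theta}}\,.
\]
Since $0<\sigma<\theta$, it has a maximum over $t>0$, attained when $(\theta-\sigma)\,tA=\sigma\,(B+\Lambda M)$. The maximum is $J_\Lambda[w]$ times a constant which does not depend on $w$. Taking the supremum over radial $w$ shows that this constant is $\CKN^*$. The three assertions follow.
\end{proof}

Fix $q\in(2,2^*)$. By Lemma~\ref{L1}, $K(\vartheta(q,d),q,1)$ is finite. So there is $\kappa=\kappa(d,q)$ such that
\begin{equation}\label{GN}
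R_p[w]\le R_q[w]\le\kappa\,(1+\xi[w])^{d-1}\qquad\text{for all }w\ne0\,,\ p\in[2,q]\,.
\end{equation}

For non-radial $w$, the inequality $J_\Lambda[w]\le1$ can be solved for $1/\Lambda$. We define
\begin{equation}\label{mu}
T_{p,m}[w]:=\frac{\big(R_p[w]/g(p)\big)^{1/m}-1}{\xi[w]}\,,\qquad\mu^*(\theta,p):=\sup_{B[w]>0}T_{p,m}[w]\,,
\end{equation}
and obtain
\begin{equation}\label{iff}
K(\theta,p,\Lambda)=1\quad\Longleftrightarrow\quad1/\Lambda\ge\mu^*(\theta,p)\,.
\end{equation}
It remains to show that $\mu^*$ is positive, finite and continuous.

\subsection{Spherical averages}

Every $w\in H^1(\Cyl)$ can be written as
\[
w=u+v\,,\qquad u(s):=\int_{\Sp^{d-1}}w(s,\omega)\,d\omega\,,
\]
and we keep this notation from now on. For $N=A$, $B$ or $M$, orthogonality gives $N[u+\tau v]=N[u]+\tau^2N[v]$. Now $H_\Lambda$ is a constant times a weighted geometric mean of $A$, $M+B/\Lambda$ and $M$. It is therefore a concave, nondecreasing and $1$-homogeneous function of $(A,B,M)$. Consequently
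\begin{align}
H_\Lambda[u]+H_\Lambda[v]&\le H_\Lambda[u+v]\,,\label{super}\\
H_\Lambda[u+\tau v]-H_\Lambda[u]&\le\tau^2\big(H_\Lambda[u+v]-H_\Lambda[u]\big)\qquad\forall\,\tau\ge1\,.\label{conc}
\end{align}
The Poincar\'e inequality on the sphere gives $B[v]\ge(d-1)\,M[v]\ge M[v]$. So, if $v\ne0$, \eqref{GN} yields
\begin{equation}\label{GN0}
R_p[v]\le\kappa\,(2\,\xi[v])^{d-1}\qquad\forall\,p\in[2,q]\,.
\end{equation}

\begin{lemma}\label{L2}
Let $2<p\le q$. Then
\begin{equation}\label{Rio}
\|u+v\|_p^2\le\|u\|_p^2+(p-1)\,\|v\|_p^2\,.
\end{equation}
If moreover $u\ne0$, $\|v\|_p\le\|u\|_p$ and $0<\beta\le\min\{1,p-2\}$, then
\begin{equation}\label{Taylor}
\Big|\,\|u+v\|_p^2-\|u\|_p^2-Q_u[v]\,\Big|\le C\,\frac{\|v\|_p^{2+\beta}}{\|u\|_p^\beta}\,,\qquad Q_u[v]:=\frac{p-1}{\|u\|_p^{p-2}}\int_\Cyl|u|^{p-2}v^2\,,
\end{equation}
where $C$ depends only on $q$.
\end{lemma}

\begin{proof}
We may assume that $u\ne0$, and then that $\|u\|_p=1$. The function $F(\tau):=\|u+\tau v\|_p^p$ is convex and of class $C^2$. Since $v$ has zero spherical average, $F'(0)=0$, and thus $F\ge F(0)=1$. By H\"older's inequality, $F''\le p(p-1)\,F^{1-2/p}\,\|v\|_p^2$. As $2/p<1$, we get
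\[
(F^{2/p})''\le\tfrac2p\,F^{2/p-1}F''\le2(p-1)\,\|v\|_p^2\,.
\]
Integrating twice proves \eqref{Rio}.

For real $x$ and $y$, we have $\big||x+y|^{p-2}-|x|^{p-2}\big|\le C\,(|x|+|y|)^{p-2-\beta}|y|^\beta$. If $\|v\|_p\le1$, H\"older's inequality then gives $|F''(\tau)-F''(0)|\le C\,\|v\|_p^{2+\beta}$ for $\tau\in[0,1]$. Hence
\[
F(1)=1+\tfrac p2\,Q_u[v]+O\big(\|v\|_p^{2+\beta}\big)\,,\qquad0\le Q_u[v]\le(p-1)\,\|v\|_p^2\,.
\]
We obtain \eqref{Taylor} from $(1+x)^{2/p}=1+\frac2p\,x+O(x^2)$, applied to $x=F(1)-1\ge0$.
\end{proof}

\subsection{The second variation at the radial extremal}

For completeness we include the computation of \cite{FS,DDFT}.

\begin{proposition}\label{P1}
If $K(\theta,p,\Lambda)=1$, then $\Lambda\le\underline\Lambda(\theta,p):=4(d-1)\,m/(p+2)^2$.
\end{proposition}

\begin{proof}
Let $Y(\omega):=\sqrt d\,\omega_1$, so that $\int Y\,d\omega=0$, $\int Y^2\,d\omega=1$ and $\int|\nabla_\omega Y|^2\,d\omega=d-1$. Let $\varphi(s):=(\cosh s)^{-k-1}$. Expand the inequality $\log J_\Lambda[u_*+\varepsilon\varphi Y]\le0$ to order $\varepsilon^2$ by means of \eqref{Taylor}, and multiply by $Z$. By \eqref{Z}, the result is
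\[
(p-1)\,k(k+1)\int_\R u_*^{p-2}\varphi^2\,ds\le A[\varphi]+k^2M[\varphi]+\frac{\theta-\sigma}{1-\sigma}\,\frac{d-1}\Lambda\,k^2M[\varphi]\,.
\]
We have $(p-1)\,k=k+2$ and $-\varphi''+(k+1)^2\varphi=(k+1)(k+2)\,u_*^{p-2}\varphi$, so the left side is $A[\varphi]+(k+1)^2M[\varphi]$. Since $\frac{\theta-\sigma}{1-\sigma}=\frac m{2k+1}$, we find $\Lambda\le(d-1)\,m\,k^2/(2k+1)^2=\underline\Lambda(\theta,p)$.
\end{proof}

\section{Symmetry for the Caffarelli--Kohn--Nirenberg inequalities}\label{S3}

\subsection{A region of symmetry}

A single estimate covers the two regimes $a\to a_c$ and $p\to2$.

\begin{proposition}\label{P2}
For each $q\in(2,2^*)$ there is $c=c(d,q)>0$ such that $K(\theta,p,\Lambda)=1$ whenever $(\theta,p)\in\Par$, $p\le q$ and $\Lambda\le c\,m$.
\end{proposition}

\begin{proof}
Let $w=u+v$ with $v\ne0$, and write $\xi=\xi[v]$. Since $m\ge d-1$, Bernoulli's inequality gives
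\[
\Big(1+\frac\xi\Lambda\Big)^m\ge\Big(\frac{m\,\xi}{(d-1)\,\Lambda}\Big)^{d-1}.
\]
Moreover $(p-1)^{1/\sigma}\le e^{(p-2)/\sigma}=e^{2p}$. Hence, by \eqref{GN0},
\[
\big((p-1)\,J_\Lambda[v]\big)^{1/\sigma}\le\frac{e^{2q}\,\kappa}{\min_{[2,q]}g}\Big(\frac{2(d-1)\,\Lambda}m\Big)^{d-1}=:\Big(\frac\Lambda{c\,m}\Big)^{d-1}.
\]
If $\Lambda\le c\,m$, we thus have $(p-1)\,\|v\|_p^2\le H_\Lambda[v]$. By \eqref{Rio}, \eqref{Nagy} and \eqref{super},
\[
\|w\|_p^2\le\|u\|_p^2+(p-1)\,\|v\|_p^2\le H_\Lambda[u]+H_\Lambda[v]\le H_\Lambda[w]\,.\qedhere
\]
\end{proof}

\subsection{Amplifying the non-radial part}

\begin{proposition}\label{P3}
Let $\Par_0\subset\Par$ be compact and let $0<\Lambda<\Lambda'$. There is $\eta>0$ such that, for all $(\theta,p)\in\Par_0$,
\[
K(\theta,p,\Lambda)>1\quad\Longrightarrow\quad K(\theta,p,\Lambda')\ge1+\eta\,.
\]
\end{proposition}

\begin{proof}
Below, $c$ and $C$ are positive constants that depend only on $d$, $\Par_0$, $\Lambda$ and $\Lambda'$. We fix $q<2^*$ and $\beta\in(0,1]$ such that $2+\beta\le p\le q$ on $\Par_0$. We claim that for every $\delta\in(0,1]$ below a constant of the same kind, the assumption $K(\theta,p,\Lambda)>1$ implies the existence of a function $z$ with
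\begin{equation}\label{claim}
\xi[z]\ge\delta/2\qquad\text{and}\qquad J_\Lambda[z]\ge1-C\,\delta^{1+\beta/2}\,.
\end{equation}
This is enough. Indeed, the function $\xi\mapsto(1+\xi/\Lambda)/(1+\xi/\Lambda')$ is increasing and $\theta-\sigma\ge c$, so that
\[
J_{\Lambda'}[z]=\Big(\frac{1+\xi[z]/\Lambda}{1+\xi[z]/\Lambda'}\Big)^{\theta-\sigma}J_\Lambda[z]\ge(1+c\,\delta)\big(1-C\,\delta^{1+\beta/2}\big)\,,
\]
and the right side exceeds $1$ for a fixed small $\delta$.

To prove \eqref{claim}, take $w=u+v$ with $J_\Lambda[w]>1$, and let $\xi:=\xi[w]$. By \eqref{Nagy}, $\xi>0$. If $\xi\ge\delta$, we take $z=w$. Assume now that $\xi<\delta$. After a dilation and a multiplication by a constant, we have $A[w]=M[w]=1$, and then $M[v]\le B[v]=\xi$.

\smallskip\noindent\emph{Step 1: $v$ is small.} Let $G:=g(p)^\sigma$. We have $\|w\|_p^2>H_\Lambda[w]\ge G$, while \eqref{Nagy} gives $\|u\|_p^2\le G\,(1-A[v])^\sigma\le G\,(1-\sigma A[v])$. Using \eqref{Rio}, then \eqref{GN0} and $d\sigma\le1$, we get
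\[
\sigma\,G\,A[v]\le(p-1)\,\|v\|_p^2\le C\,A[v]^\sigma\,B[v]^{(d-1)\sigma}\,M[v]^{1-d\sigma}\le C\,A[v]^\sigma\,\xi^{1-\sigma}\,.
\]
Hence $A[v]\le C\,\xi$, and therefore $\|v\|_p^2\le C\,\xi$. By \eqref{Rio} again, $\|u\|_p^2\ge G-C\,\delta\ge c$ if $\delta$ is small.

\smallskip\noindent\emph{Step 2: amplification.} Let $\tau:=\sqrt{\delta/\xi}>1$ and $z:=u+\tau v$. Then $B[z]=\delta$ and $M[z]\le1+\delta\le2$, so $\xi[z]\ge\delta/2$. By Step~1, $\|\tau v\|_p^2\le C\,\delta$, and for small $\delta$ we may apply \eqref{Taylor} both to $v$ and to $\tau v$. Since $Q_u[\tau v]=\tau^2Q_u[v]$ and $\tau^2\,\xi^{1+\beta/2}\le\delta^{1+\beta/2}$, this gives
\[
\|z\|_p^2-\|u\|_p^2\ge\tau^2\big(\|w\|_p^2-\|u\|_p^2\big)-C\,\delta^{1+\beta/2}\,.
\]
Subtract \eqref{conc} and write $D:=\|\cdot\|_p^2-H_\Lambda$. As $D[w]>0\ge D[u]$, we find
\[
D[z]\ge\tau^2D[w]-(\tau^2-1)\,D[u]-C\,\delta^{1+\beta/2}\ge-\,C\,\delta^{1+\beta/2}\,.
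\]
Dividing by $H_\Lambda[z]\ge H_\Lambda[w]\ge G$ proves \eqref{claim}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

By \eqref{iff} and Propositions~\ref{P1} and~\ref{P2}, we have $0<\mu^*<\infty$. Let $\Lambda^*:=1/\mu^*$ and $a^*:=a_c-\sqrt{\Lambda^*}$. Then $\CKN=\CKN^*$ if and only if $\Lambda\le\Lambda^*$, and
\[
c\,m\le\Lambda^*(\theta,p)\le\underline\Lambda(\theta,p)\qquad\text{for }p\le q\,.
\]
This is (iii), because $m\to\infty$ as $p\to2_+$ with $\theta$ fixed.

If $\Lambda<\Lambda^*$, then $K=1$ and every non-radial $w$ satisfies $J_\Lambda[w]<J_{\Lambda^*}[w]\le1$. So (i) follows from Lemma~\ref{L1}. If $\Lambda>\Lambda^*$, then $\CKN>\CKN^*$, which gives (ii).

We turn to continuity. By \eqref{mu}, $\mu^*$ is a supremum of continuous functions of $(\theta,p)$. Hence $\Lambda^*$ is upper semicontinuous.

Next we observe that $K$ is upper semicontinuous in $(\theta,p)$ for fixed $\Lambda$. For each $w$, the function
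\[
\log\big(g(p)^\sigma J_\Lambda[w]\big)=\log\|w\|_p^2-\sigma\log A-(\theta-\sigma)\log(M+B/\Lambda)-(1-\theta)\log M
\]
is convex in $(\sigma,\theta)$, by H\"older's inequality. So $f:=\log(g^\sigma K)$ is convex and finite on $\Par$, which in these variables is the triangle $\{0<\sigma<1/d,\ d\sigma\le\theta\le1\}$. Such a function is upper semicontinuous \cite[Theorem 10.2]{Roc}. To see this, note that a point $x_0$ of the triangle has a relative neighborhood $\Pi$ which is a closed convex polygon, and that $f$ is bounded above on $\Pi$ by its largest value at a vertex. Each $x\in\Pi$ near $x_0$ can be written as $(1-\varepsilon)\,x_0+\varepsilon\,y$ with $y\in\Pi$ and $\varepsilon=O(|x-x_0|)$, and then $f(x)\le(1-\varepsilon)f(x_0)+\varepsilon\max_\Pi f$.

Now fix $(\theta_0,p_0)\in\Par$ and $0<\Lambda<\Lambda':=\Lambda^*(\theta_0,p_0)$. Take $\eta$ from Proposition~\ref{P3}, for a compact neighborhood $\Par_0$ of $(\theta_0,p_0)$ in $\Par$. Since $K(\theta_0,p_0,\Lambda')=1$, we have $K(\theta,p,\Lambda')<1+\eta$ for all $(\theta,p)$ near $(\theta_0,p_0)$. For these parameters Proposition~\ref{P3} gives $K(\theta,p,\Lambda)=1$, that is, $\Lambda^*(\theta,p)\ge\Lambda$. Thus $\Lambda^*$ is also lower semicontinuous, and the proof is complete.\qed

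\section{Symmetry for the weighted logarithmic Hardy inequalities}\label{S4}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $m:=4\gamma-1\ge d-1$. On the cylinder, and up to the normalization of the measure, the quotient associated with \eqref{WLH} is
\[
\frac{(R_2[w]\,A/M)^{1/(4\gamma)}}{A/M+\xi[w]+\Lambda}\,.
\]
Dilations leave $R_2$ and $\xi$ unchanged, and give $A/M$ any positive value. The maximum over dilations is therefore attained, and it is a constant multiple of
\[
\Big(\frac{R_2[w]}{g(2)\,(1+\xi[w]/\Lambda)^m}\Big)^{1/(4\gamma)}.
\]
Letting $p\to2_+$ in \eqref{Nagy} shows that $R_2\le g(2)$ on radial functions. Equality holds for the Gaussian $h(s):=(2\pi)^{-1/4}e^{-s^2/4}$. Define
\[
\mu^{**}(\gamma):=\sup_{B[w]>0}T_{2,m}[w]\,.
\]
Exactly as in Section~\ref{S3}, there is a radial extremal if and only if $1/\Lambda\ge\mu^{**}$, and all extremals are radial if $1/\Lambda>\mu^{**}$.

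Fix $q\in(2,2^*)$. For $p$ close to $2$ and $\theta:=(m+1)\,\sigma$, we have $(\theta,p)\in\Par$, so $T_{p,m}[w]\le1/(c\,m)$ by Proposition~\ref{P2}. Letting $p\to2_+$ gives $\mu^{**}\le1/(c\,m)$.

For a lower bound, take $w=h(s)\,f(\omega)$ with $f$ nonconstant and $\int f^2\,d\omega=1$. Then
\begin{equation}\label{prod}
T_{2,m}[w]=\frac{\exp\big(\frac2m\int f^2\log f^2\,d\omega\big)-1}{\int|\nabla_\omega f|^2\,d\omega}\,.
\end{equation}
For $f=(1+\varepsilon Y)/\sqrt{1+\varepsilon^2}$, the two integrals are $2\,\varepsilon^2+o(\varepsilon^2)$ and $(d-1)\,\varepsilon^2+o(\varepsilon^2)$. Hence $\mu^{**}\ge4/((d-1)\,m)$.

Finally, $T_{2,m}[w]$ is a continuous convex function of $1/m$. So $\mu^{**}$ is a finite, convex and lower semicontinuous function of $1/m$ on the interval $(0,\frac1{d-1}]$, and it is therefore continuous. The function $a^{**}:=a_c-1/\sqrt{\mu^{**}}$ has all the required properties.
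\end{proof}

\section{Symmetry breaking before linear instability}\label{S5}

As in \cite{DETT}, the idea is to test with concentrating Gaussians.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $n:=d-1$, and let $|\Sp^n|$ be the area of the sphere. In \eqref{prod}, take $m=n$ and $f$ proportional to $\exp(-\operatorname{dist}(\omega,\omega_0)^2/(4\varepsilon^2))$. Rescaling normal coordinates at $\omega_0$ gives, as $\varepsilon\to0$,
\[
\int f^2\log f^2\,d\omega=\log|\Sp^n|-\frac n2\log(2\pi e\,\varepsilon^2)+o(1)\,,\qquad\int|\nabla_\omega f|^2\,d\omega=\frac{n+o(1)}{4\,\varepsilon^2}\,.
\]
Hence $T_{2,n}[w]$ converges to $L:=2\,|\Sp^n|^{2/n}/(\pi e\,n)$.

We claim that $L>4/n^2$. The function $\psi=\Gamma'/\Gamma$ is strictly concave, so $\psi(x+\frac12)>\int_x^{x+1}\psi=\log x$ for $x>0$. Thus $\Gamma(x+\frac12)\,(e/x)^x$ is increasing, and its limit is $\sqrt{2\pi}$ by Stirling's formula. With $x=n/2$ we obtain
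\[
|\Sp^n|=\frac{2\,\pi^{(n+1)/2}}{\Gamma(\frac{n+1}2)}>\sqrt2\,\Big(\frac{2\pi e}n\Big)^{n/2},
\]
which proves the claim.

There is therefore a fixed function $w$ for which the inequality
\[
T_{p,m}[w]>\frac{(p+2)^2}{4\,(d-1)\,m}
\]
holds at $(p,m)=(2,d-1)$. Both sides are continuous in $(p,m)$, so it also holds for $2\le p<2+\eta$ and $d-1\le m<d-1+\eta$, for some $\eta>0$. For $p>2$ this gives $a^*>\underline a$, and for $p=2$ it gives $a^{**}>\tilde a$.
\end{proof}

\begin{remark}\label{RSB}
Theorem 6 in the arXiv version of \cite{DETT} also asserts symmetry breaking in \eqref{WLH} for all $\Lambda$ above an explicit number $\Lambda_{\rm SB}(\gamma,d)$. For $\gamma=d/4$ this number is $1/L$, so that case has just been proved. We make no such claim for $\gamma>d/4$. In fact it cannot hold for large $\gamma$: the expression $\Lambda_{\rm SB}(\gamma,d)$ tends to $\pi e\,d/2$ as $\gamma\to\infty$, whereas Section~\ref{S4} gives symmetry for all $\Lambda\le c\,(4\gamma-1)$.
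\end{remark}

\end{document}
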